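\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\half}{\frac12}
\newcommand{\thalf}{\tfrac12}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Subconvexity bounds for twisted $L$-functions of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hybrid Burgess bound for $L(\half,f\times\chi)$, where $f$ has prime level $q$ and $\chi$ has prime modulus $p$, in the whole range $q\le p^{160/23}$. We also show that the fourth moment over $f$ satisfies the Lindel\"of bound on average when $q\ge p^5$. Both results are unconditional.
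\end{abstract}

\maketitle

\section{Introduction}

Let $q$ and $p$ be distinct primes, $f$ a holomorphic newform for $\Gamma_0(q)$, and $\chi$ a primitive character modulo $p$. The conductor of $L(s,f\times\chi)$ is $C=qp^2$, and we are interested in bounds
\[
L(\thalf,f\times\chi)\ll C^{\kappa+\epsilon}
\]
in which $q$ and $p$ both vary. Convexity gives $\kappa=\frac14$. The usual benchmarks beyond this are the Burgess exponent $\kappa=\frac3{16}$ and the Weyl exponent $\kappa=\frac16$.

We recall what is known, omitting factors $C^\epsilon$. Blomer and Harcos \cite{BH} obtained the bound $q^{1/4}p^{3/8}+q^{1/2}p^{1/4}$, which has Burgess strength when $q$ is bounded. Khan \cite{Kh1} obtained $q^{1/2}+p^{1/2}$ (see also \cite{Y1}), which has at least Burgess strength for $p^{2/3}\le q\le p^{6/5}$ and Weyl strength for $q\asymp p$. For real $\chi$, Petrow and Young \cite{PY} obtained $(qp)^{1/3}$. In \cite{Kh2}, Khan proved that
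\begin{equation}\label{khan4}
\sum_{f\in B_k^*(q)}|L(\thalf,f\times\chi)|^4\ll C^\epsilon\big(qp+p^2q^{\half+\vartheta}\big),
\end{equation}
and hence that
\begin{equation}\label{khan}
L(\thalf,f\times\chi)\ll C^\epsilon\big((qp)^{\frac14}+p^{\half}q^{\frac18+\frac\vartheta4}\big).
\end{equation}
Here $B_k^*(q)$ is the set of normalized newforms of weight $k$ and level $q$, and $\vartheta=\frac7{64}$ is the Kim--Sarnak exponent \cite{KS}. The bound \eqref{khan} reaches the Burgess exponent only at $q\asymp p^2$, and only on the Ramanujan Conjecture. More recently, a general theorem of Yang \cite[Theorem B]{Y3} gives $C^{5/24+\vartheta/12}p^{1/24-\vartheta/12}$, which is better than \eqref{khan} when $q$ is a large power of $p$.

We show that the Burgess bound holds unconditionally until $q$ is almost $p^7$. Put
\[
\Theta=\min\{q^\vartheta,\Theta_2,\Theta_3\},\qquad
\Theta_j=p^{\frac{6\vartheta}5}q^{(1-\frac{3j}{10})\vartheta}\Big(1+\frac{q^{j/2}}{p^4}\Big)^{\frac3{20}}.
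\]

\begin{theorem}\label{main}
Let $q\ne p$ be primes, $k\ge2$, $f\in B_k^*(q)$, and $\chi$ a primitive character modulo $p$. If $q\le p^{160/23}$, then
\begin{equation}\label{burgess}
L(\thalf,f\times\chi)\ll_{k,\epsilon}(qp^2)^{\frac3{16}+\epsilon}.
\end{equation}
More precisely, the following three bounds hold for all $q$ and $p$:
\begin{align}
\label{b1} L(\thalf,f\times\chi)&\ll_{k,\epsilon} C^\epsilon\big(p^{\frac38}q^{\frac18+\frac\vartheta4}+p^{\frac7{24}}q^{\frac5{24}+\frac\vartheta{12}}\big),\\
\label{b2} L(\thalf,f\times\chi)&\ll_{k,\epsilon} C^\epsilon\big(p^{\half}q^{\frac18}\Theta^{\frac14}+q^{\frac14}\big),\\
\label{b3} L(\thalf,f\times\chi)&\ll_{k,\epsilon} C^\epsilon\big(p^{\half}q^{\frac18+\frac\vartheta4}+p^{\frac16}q^{\frac5{24}+\frac\vartheta{12}}\big).
\end{align}
\end{theorem}

\noindent These bounds are meant for small, intermediate and large $q$ respectively. Together they give $\kappa<\frac3{16}$ whenever $p^\delta\le q\le p^{160/23-\delta}$ for a fixed $\delta>0$. Some values of $\kappa$, rounded up, are as follows.
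\[
\begin{array}{c|ccccc}
q& p^2&p^3&p^4&p^5&p^6\\ \hline
\eqref{khan}&0.2012&0.2000&0.2084&0.2143&0.2188\\
\text{Theorem \ref{main}}&0.1817&0.1870&0.1795&0.1786&0.1840
\end{array}
\]
The bound \eqref{b2} is a consequence of our second result, which improves both terms of \eqref{khan4}.

\begin{theorem}\label{4th}
With the same notation,
\[
\sum_{f\in B_k^*(q)}|L(\thalf,f\times\chi)|^4\ll_{k,\epsilon}C^\epsilon\big(q+p^2q^{\half}\Theta\big).
\]
In particular, the left hand side is $O(q^{1+\epsilon})$ for $q\ge p^5$.
\end{theorem}

\noindent On the Ramanujan Conjecture the proofs apply with $\vartheta=0$. They then give the Burgess bound for $q\le p^{10}$ and the Weyl bound for $q\asymp p^4$. We have not been able to prove this Weyl bound unconditionally, nor to reach the Burgess exponent for all $q$. The bound of \cite{Kh1} remains better than ours for $p^{32/39}<q<p^{96/89}$, as does that of \cite{PY} for real $\chi$ and $q<p^{32/139}$.

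The amplified fourth moment in the level aspect goes back to Duke, Friedlander and Iwaniec \cite{DFI}, and the exponent $\frac5{24}+\frac\vartheta{12}$ was obtained for untwisted $L$-functions by Blomer and Khan \cite{BK}. We work with the period form of spectral reciprocity due to Michel and Venkatesh \cite{MV}, which was developed for the fourth moment by Zacharias \cite{Zac} and Yang \cite{Y3}. Regarding $f$ as a form of level $qp$ is Bykovski\u\i's idea \cite{Byk}. An archimedean analogue of the resulting fourth moment was estimated by Jutila and Motohashi \cite{JM}.

The proof runs as follows. We write $L(\half,f\times\chi)^2$ as the integral of $f$ against a product of two Eisenstein series, and project this product to level $qd$, where $d=1$ or $d=p$. The norm of the projection is estimated using the Hecke operator at $q$. For $d=p$ we gain a factor $p^{1/2}$ from a character sum, by Deligne's theorem. Amplification then gives \eqref{b1} and \eqref{b3}.

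Because of $\vartheta$, these two bounds miss the Burgess exponent for $p^{64/23}<q<p^{32/9}$. To cover this range we identify the dual moment for $d=1$. It is a weighted sum of
\[
\lambda_\xi(q)L(\thalf,\xi)^3L(\thalf,\xi\times\chi^2)
\]
over Maass forms $\xi$ of level $p^4$. Few $\xi$ have $\lambda_\xi(q)$ large, and a fifth moment estimate shows that these cannot carry much of the sum. Density bounds and higher moments were combined for a similar purpose in \cite{BHKM}. The fifth moment was studied in \cite{KY,BK,BHKM} for prime level, and by Yang \cite[Theorem E]{Y2} for prime power level. The bound $p^{4+4\vartheta}$ available from the latter is not enough for us, so we prove the bound $p^{4+2\vartheta}$ by applying reciprocity a second time.

As usual, $\epsilon$ is an arbitrarily small and $A$ an arbitrarily large positive number, not necessarily the same at each occurrence. Implied constants are allowed to depend on $k$, $\epsilon$ and $A$.

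\section{Background}

\subsection{The adelic quotient}

Let $G=PGL_2$, let $B$ be the upper triangular subgroup, and write
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad n^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad a(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix}.
\]
Let $w_p=(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})\in G(\Q_p)$. Put $K_v=G(\Z_v)$ and $K=PO(2)\times\prod_vK_v$, and let $K_0(v^j)\subset K_v$ be the usual congruence subgroup. Compact groups carry probability measure. So does $G(\Q)\backslash G(\A)$, and we write $\E$, $\langle\ ,\ \rangle$ and $\|\ \|$ for the integral, inner product and norm on this space.

We write $x\phi(g)=\phi(gx)$. In a product such as $x\phi\cdot\phi'$, the translation applies only to the first factor. For $n\ge1$, let $a_n\in G(\A)$ have component $a(v^{-j})$ at each prime $v$ with $v^j\|n$, and component $1$ at infinity. It corresponds to the map $z\mapsto nz$.

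Define $y(n(x)a(t)h)=|t|$ for $h\in K$, and $\|x\|=\max_{h\in K}y(hx)$ for $x\in G(\A)$. Then $\|x\|^{-1}\le y(gx)/y(g)\le\|x\|$ and $\|a_n\|=n$. If $h\in K$ has lower left entry $c$, then $y(ha_n)=(c,n)^2/n$. We also have
\begin{equation}\label{xi}
\int_Ky(hx)\,dh=1,\qquad \Xi(x):=\int_Ky(hx)^{\half}\,dh\ll\|x\|^{-\half+\epsilon}.
\end{equation}
For a function $\phi$ on $B(\Q)\backslash G(\A)$, put $\Sigma\phi(g)=\sum_{\gamma\in B(\Q)\backslash G(\Q)}\phi(\gamma g)$. Unfolding gives
\[
\E\,\Sigma\phi=\int\phi:=\frac3\pi\int_K\int_0^\infty\int_{\Q\backslash\A}\phi(n(x)a(y)h)\,dx\,\frac{dy}{y^2}\,dh.
\]
We call the innermost integral the horocycle mean. The height $H(g)=\max_\gamma y(\gamma g)$ is at least $\half$, and $y(g)y(\gamma g)\le1$ for $\gamma\notin B(\Q)$. We let $\sigma$ be the indicator function of the set $y(g)>1$. Thus $\Sigma(\sigma\phi)$ has at most one nonzero term at each point.

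We will use two maximal compact subgroups of $G(\Q_p)$, indexed by $d\in\{1,p\}$. Put
\[
U_1=a_p^{-1}K_pa_p,\quad y_1=a_p^{-1}y,\quad H_1=a_p^{-1}H,\qquad U_p=K_p,\quad y_p=y,\quad H_p=H.
\]
The functions $y_d$ and $H_d$ are $U_d$-invariant. Let $P_d$ be the average over $J_d=U_1\cap U_d$, and put
\[
|\phi|_d(g)=\Big(\int_{U_d}|\phi(gh)|^2dh\Big)^{\half}.
\]

\subsection{Hecke operators}

Suppose that $\phi$ is invariant under $K_v$ for all $v|n$. Let $M_n\phi$ be the average of $a_n\phi$ over $\prod_{v|n}K_v$. Then $\langle a_n\phi,\phi'\rangle=\langle M_n\phi,\phi'\rangle$ if $\phi'$ has the same invariance. The Hecke operator with eigenvalues $\lambda(n)$ is
\begin{equation}\label{hecke}
T_n=n^{-\half}\sum_{\ell m^2=n}\ell\prod_{v|\ell}\Big(1+\frac1v\Big)M_\ell .
\end{equation}

\begin{lemma}\label{mixing}
If $\phi\in L^2$ is as above and is orthogonal to all functions $\mu\circ\det$, where $\mu$ is a Hecke character with $\mu^2=1$, then $\|M_n\phi\|\ll n^{-\half+\vartheta+\epsilon}\|\phi\|$. On the continuous spectrum this holds with $0$ in place of $\vartheta$.
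\end{lemma}
\proof This follows from the spectral decomposition and \cite{KS}. \endproof

\subsection{Cusp forms and $L$-functions}

For an automorphic form $\phi$, let $\phi_N$ be its horocycle mean, and write
\[
\phi^*(g)=\phi(g)-\phi_N(g)=\sum_{n\in\Q^\times}W(a(n)g).
\]
For a newform we have $W=\prod_vW_v$, and we normalize by $W_v(1)=1$ at each prime. Recall that $\int|W_v(a(t)g)|^2d^\times t$ does not depend on $g$. We let $F$ be the adelic lift of $f$, with $W_\infty(a(y))=y^{k/2}e^{-2\pi y}$ for $y>0$ and $W_\infty(a(y))=0$ for $y<0$.

Let $\cM$ be the set of even Maass newforms $\xi$ of level $p^4$ and trivial nebentypus, with $W_\infty(a(y))=|y|^{1/2}K_{it_\xi}(2\pi|y|)$. Their gamma factor is $\gamma(s,t_\xi)$, where
\[
\gamma(s,t)=\pi^{-s}\Gamma\Big(\frac{s+it}2\Big)\Gamma\Big(\frac{s-it}2\Big),\qquad \gamma(\thalf,t_\xi)\asymp(1+|t_\xi|)^{-\half}e^{-\frac\pi2|t_\xi|}.
\]
Since $p$ is odd, the local component of $\xi$ at $p$ is supercuspidal, or is induced from characters of conductor $p^2$. Hence $\xi$ and its twists by characters modulo $p$ all have conductor $p^4$ and trivial Euler factor at $p$.

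We need the following known results. By \cite{Guo}, we have $L(\half,\xi)\ge0$. By \cite{HL,Iw},
\begin{equation}\label{norm}
(p+|t_\xi|)^{-\epsilon}\ll e^{\pi|t_\xi|}\|\xi\|^2\ll(p+|t_\xi|)^{\epsilon}.
\end{equation}
By \cite{Iw}, a Maass newform of level dividing $p^4$ and spectral parameter $t$ satisfies
\begin{equation}\label{rs}
\sum_{n\le X}|\lambda(n)|\ll X^{1+\epsilon}(p+|t|)^\epsilon .
\end{equation}
Kuznetsov's formula and Weil's bound \cite[Chapter 16]{IK} give, for $p\nmid n$ and $T\ge1$,
\begin{equation}\label{density}
\sum_{\xi\in\cM,\ |t_\xi|\le T}|\lambda_\xi(n)|^2\ll T^3(pn)^\epsilon(p^4+n^{\half}).
\end{equation}
The approximate functional equation and the spectral large sieve \cite{DI} give
\begin{equation}\label{ls}
\sum_{\xi\in\cM,\ |t_\xi|\le T}|L(\thalf,\xi\times\chi^2)|^4\ll T^3p^{4+\epsilon}.
\end{equation}

\subsection{Eisenstein series}

Let $E_0$ be the value at $s=0$ of $\zeta(1+2s)\Sigma(y^{1/2+s})$. It is real and $K$-invariant, its Hecke eigenvalues are given by the divisor function, and $W_\infty(a(y))=2|y|^{1/2}K_0(2\pi|y|)$. Its constant term $c_0$ equals $y^{1/2}$ times a linear polynomial in $\log y$.

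Let $\omega$ be the Hecke character attached to $\chi$, so that $\omega=\overline\chi$ on $\Z_p^\times$. For $h\in K_p$ with bottom row $(h_{21},h_{22})$, put
\[
\varphi(h)=\chi(h_{21}h_{22})\overline\chi(\det h).
\]
Let $\varphi_s(n(x)a(t)h)=\omega(t)|t|^{1/2+s}\varphi(h_p)\varphi_\infty(h_\infty)$, where $\varphi_\infty$ is the vector of weight $-k$ with $\varphi_\infty(1)=1$. Let $E_\chi$ be the value at $s=0$ of $L(1+2s,\chi^2)\Sigma\varphi_s$, where $\chi^2$ is taken modulo $p$. It is invariant under the group $S\subset K_p$ of matrices which are diagonal modulo $p$, and $w_pE_\chi=\chi(-1)E_\chi$.

At primes $v\ne p$, the Whittaker function of $E_\chi$ is spherical, with $W_v(1)=1$ and Satake parameters $\chi(v),\overline\chi(v)$. At $p$ the Jacquet integral is a Gauss sum, and $|W_p(a(t))|$ is the indicator function of $|t|=p$. At infinity it is obtained from weight $0$ by lowering operators. So $W_\infty(a(\pm y))$ is a fixed finite combination of the functions $y^{1/2+j}K_0(2\pi y)$ and $y^{3/2+j}K_1(2\pi y)$ with $j\ge0$.

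The constant term $c_\chi$ of $E_\chi$ satisfies
\begin{equation}\label{const}
c_\chi(a(y)h)=\big(b_1(y)\varphi(h_p)+b_2(y)\overline{\varphi(h_p)}\big)\varphi_\infty(h_\infty),\qquad b_i(y)\ll y^{\half}(p+y+y^{-1})^\epsilon .
\end{equation}
Indeed, up to a gamma factor, $L(1+2s,\chi^2)\varphi_s$ is the section attached as in \cite[\S19]{Jac} to a Schwartz function whose component at $p$ is $\chi(x_1x_2)$ on $(\Z_p^\times)^2$. The Fourier transform of this component is a unimodular multiple of $p^{-1}\overline\chi(p^2x_1x_2)$ on $(p^{-1}\Z_p^\times)^2$. So before setting $s=0$, the two coefficients are $L(1+2s,\chi^2)y^{1/2+s}$ and a bounded multiple of $p^{-2s}L(1-2s,\overline\chi^2)y^{1/2-s}$. Cauchy's formula on $|s|=\epsilon$ gives \eqref{const}.

\begin{lemma}\label{parseval}
(a) Let $\phi\in\{E_0,E_\chi,F\}$, $g\in G(\A)$ and $y=y(g)$. Then
\[
\int_{\widehat\Z^\times}\int_{\Q\backslash\A}|\phi^*(n(x)a(t)g)|^2dx\,dt\ll(1+C/y)^\epsilon(1+y/C)^{-A}.
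\]
For $\phi=E_0$ we may replace $C$ by $1$. In particular, $\|F\|\ll C^\epsilon$.

(b) Let $E\in\{E_\chi,a_pE_0\}$, $d\in\{1,p\}$ and $y_d(g)=Y\ge\half$. Then
\[
|E^*|_d(g)^2\ll C^\epsilon(1+Y/C^2)^{-A},\qquad |E_N|_d(g)^2\ll C^\epsilon Y^{1+\epsilon}.
\]
In particular, $|E|_d^2\ll C^\epsilon H_d^{1+\epsilon}$.
\end{lemma}
\proof
(a) We may take $g=a(y)h$ with $y\in\R_{>0}$ and $h\in K$. By Parseval, the integral is $\sum_n\int|W(a(nt)g)|^2dt$. For $v\in\{p,q\}$, the function $W_v(a(t)h_v)$ has bounded $L^2$-norm in $t$. It vanishes for $|t|>v$, because $W_v$ is fixed by the principal congruence subgroup of level $v$. Write $n=\pm p^iq^jm$ with $i,j\ge-1$ and $(m,pq)=1$. For fixed $i$ and $j$, the other places contribute
\[
\ll\sum_{m\ge1}m^{-1+\epsilon}(1+mp^iq^jy)^{-A}\ll(1+C/y)^\epsilon(1+y/C)^{-A},
\]
where we use Deligne's bound if $\phi=F$. The sum over $i$ and $j$ produces the two bounded local norms. For $E_0$ no prime needs to be separated. The bound for $\|F\|$ follows by integrating over $y\ge\half$.

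(b) We have to bound $\int_{K_p}|\phi(g'hx)|^2dh$, where $g'\in G(\R)$, $y(g')=Y$, $x\in\{1,a_p,a_p^2\}$, and $\phi$ is the constant or the nonconstant part of $E_\chi$ or $E_0$. For the constant part, use \eqref{const} and \eqref{xi}.

In the nonconstant part the frequencies $n$ lie in $\Z[1/p]$. Averaging over $h\mapsto n(z)h$ with $z\in\Z_p$ shows that distinct classes of $n$ modulo $\Z$ are orthogonal. Cauchy's inequality within each class gives the bound $\sum_n(1+|n|)^2\int_{K_p}|W(a(n)g'hx)|^2dh$. As $Y\ge\half$, the factor $(1+|n|)^2$ is absorbed by the decay of $W_\infty$. We finish as in (a), noting that $y(g'hx)\ge Y/p^2$.
\endproof

For $E$ as in (b), we put $\Lambda E=E-\Sigma(\sigma E_N)$. The lemma gives
\begin{equation}\label{trunc}
|\Lambda E|_p\ll C^\epsilon(1+H/C^2)^{-A}.
\end{equation}

\subsection{Rankin--Selberg integrals}

Define
\[
\Phi=a_qE_\chi\cdot a_pE_0,\qquad \cA=a_pE_\chi\cdot a_p^3\overline{E_\chi}.
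\]

\begin{lemma}\label{periods}
For $f\in B_k^*(q)$ and $\xi\in\cM$, we have
\begin{align}
\label{p1}|\E[a_p^{-1}F\cdot\Phi]|&\asymp C^{-\half}|L(\thalf,f\times\chi)|^2,\\
\label{p2}|\E[\xi\cdot E_0\cdot a_p^4E_0]|&\asymp p^{-2}\gamma(\thalf,t_\xi)^2L(\thalf,\xi)^2,\\
\label{p3}|\E[\xi\cdot\cA]|&\ll p^{-2}(1+|t_\xi|)^{O(1)}e^{-\pi|t_\xi|}L(\thalf,\xi)|L(\thalf,\xi\times\chi^2)|.
\end{align}
\end{lemma}
\proof
We unfold $a_qE_\chi$ in \eqref{p1} and $a_p^4E_0$ in \eqref{p2}. In \eqref{p3} we translate by $a_p^{-1}$ and unfold $E_\chi$. Each integral becomes a product of local integrals of $W(g)W'(a(-1)g)$ against a section. Here $W$ belongs to the cusp form and $W'$ to the remaining Eisenstein series. The unramified places give the stated $L$-functions \cite{Jac}.

At infinity, the integral in \eqref{p1} is a nonzero multiple of $\int_0^\infty y^{k/2-1}e^{-2\pi y}K_0(2\pi y)dy>0$. In \eqref{p2} and \eqref{p3} we use
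\[
\int_0^\infty K_{it}(y)K_\nu(y)y^{s-1}dy=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm it\pm\nu}2\Big)
\]
and Stirling's formula.

Consider the place $v=q$ in \eqref{p1}, or $v=p$ in \eqref{p2}. Then $W$ is a newvector of conductor $v^j$, with $j=1$ or $4$, and $W'$ is spherical. On $K_v$, the section is the sum of a $K_0(v^{j-1})$-invariant function and a multiple, of size $\asymp v^{j/2}$, of the indicator function of $K_0(v^j)$. The first part contributes nothing since $W$ is new. The second gives the local $L$-factor times a number of size $\asymp v^{-j/2}$.

Finally consider the place $p$ in \eqref{p1} and \eqref{p3}. The cusp form enters as $a_p^{-1}W$, where $W$ is the newvector. The twists of its representation by $\omega^{\pm1}$ have trivial $L$-factors and conductor $p^c$, with $c=2$ or $4$. The function $W'$ is invariant under $n(\Z_p)$ and $a(\Z_p^\times)$. Use coordinates $g=a(t)w_pn(x)$, in which the measure is $\frac p{p+1}|t|^{-1}d^\times t\,dx$. The section is $\omega(t)|t|^{1/2}\chi(x)$ for $x\in\Z_p^\times$, and vanishes otherwise. So the local integral is
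\[
\frac p{p+1}\int V(a(t)w_p)W'(a(-t)w_p)\omega(t)|t|^{-\half}d^\times t,\qquad V=\int_{\Z_p^\times}\chi(x)\,n(x)a_p^{-1}W\,dx .
\]
Evaluating a Gauss sum shows that $V(a(t))$ is a unimodular multiple of $p^{-1/2}\omega(t)1_{|t|=p}$. By the local functional equation, $V(a(t)w_p)$ is a unimodular multiple of $p^{-1/2}\overline\omega(t)1_{|t|=p^{c-1}}$. The local integral therefore has modulus $\frac p{p+1}p^{-c/2}|W'(a(p^{1-c})w_p)|$. The last factor is $1$ in both cases, because $w_pa_p=a_p^{-1}w_p$.
\endproof

\section{Preliminary work}

\subsection{A character sum}

Let $\mathbb P$ be the set of lines in $\Fp^2$, whose elements we represent by column vectors. For a nonzero linear form $v$ on $\Fp^2$, define a matrix indexed by $u,w\in\mathbb P$ by
\[
D_v(u,w)=\chi(v(u)v(w))\,\overline\chi(\det(w,u)).
\]
Sums over $v$ run over one form from each of the $p+1$ classes modulo scalars. Vectors indexed by $\mathbb P$ or by $v$ are given the counting norm, and HS denotes the Hilbert--Schmidt norm.

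\begin{lemma}\label{local}
(a) The matrices $D_v$ and $\overline{D_v}$ have operator norm $p^{1/2}$. They annihilate every vector which is constant off $\ker v$, and so do their transposes.

(b) A matrix $D$ in the span of the $D_v$ can be written as $\sum_v\alpha_vD_v$, where $\alpha$ depends linearly on $D$ and $\|\alpha\|\ll p^{-1}\|D\|_{\rm HS}$. Each column of $D$ has norm at most $p^{1/2}\|\alpha\|$.

(c) For all $\beta,\beta'\in\mathbb C^{\mathbb P}$, we have
\[
\sum_{v,v'}|\langle D_v\beta',D_{v'}\beta\rangle|^2\ll p^3\|\beta\|^2\|\beta'\|^2 .
\]
\end{lemma}
\proof
We have $D_v(gu,gw)=\overline\chi(\det g)D_{v\circ g}(u,w)$. Identify $\mathbb P$ with $\Fp\cup\{\infty\}$, and let $v_0$ be the second coordinate. Then $D_{v_0}(u,w)=\overline\chi(w-u)$, with zeros in the row and column $\infty$. This gives (a).

The Gram matrix of the $D_v$ has diagonal entries $p(p-1)$. Its other entries are $0$ if $\chi^2\ne1$ and $1-p$ if $\chi^2=1$. So its nonzero eigenvalues are at least $p(p-1)$, which gives the first claim in (b). For the second, it is enough to treat the column $\infty$. With the forms $v=x_1+zx_2$, this column is $u\mapsto\sum_z\alpha_z\chi(u+z)$, and the claim follows.

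We turn to (c). Let $\Gamma=PGL_2(\Fp)$, and let $\rm St$ be its representation on the vectors of sum zero. By (a), we may assume that $\beta,\beta'\in\rm St$. The operator $\mathcal K(X)=\sum_vD_vXD_v^*$ on ${\rm End(St)}$ commutes with $\Gamma$, and the sum in (c) equals $\tr\big(\mathcal K(\beta'\beta'^*)\mathcal K(\beta\beta^*)\big)$.

By the character table of $\Gamma$, the space ${\rm End(St)}$ is the sum of the trivial representation and of one copy of each irreducible $\rho$ of dimension greater than $1$. Hence $\mathcal K$ acts on each constituent $\rho$ by a scalar $e_\rho$. The projection of $\beta\beta^*$ to the trivial constituent has norm $p^{-1/2}\|\beta\|^2$. So it suffices to prove that
\begin{equation}\label{eig}
e_1\ll p^2,\qquad e_\rho\ll p^{\frac32}\quad(\rho\ne1).
\end{equation}
Taking the trace of $\mathcal K$ against the projector onto $\rho$, we get
\[
e_\rho=\frac1{p(p-1)}\sum_{g\in\Gamma}\overline{\tr\rho(g)}\,\Big|\sum_{w,\,gw\in\Fp}\overline\chi(gw-w)\Big|^2 .
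\]
Among the $g$ fixing $\infty$, only nontrivial translations give a nonzero inner sum, and they contribute $O(p)$. Normalize the other $g$ to have bottom row $(1,b)$, trace $2z$ and determinant $z^2-\Delta$. With $x=w+b$ we have $gw-w=-((x-z)^2-\Delta)/x$. So the inner sum has the same modulus as
\[
Q_\Delta(z)=\sum_{x\in\Fp}\chi(x)\overline\chi((x-z)^2-\Delta).
\]
For $\Delta=0$ this is a Jacobi sum, and these terms contribute $O(p)$. The summand is unchanged by $(z,\Delta)\mapsto(cz,c^2\Delta)$. Thus, with $\Delta$ running over $1$ and a fixed nonresidue,
\[
e_\rho=\half\sum_\Delta\sum_{z^2\ne\Delta}\overline{\tr\rho(g)}\,|Q_\Delta(z)|^2+O(p).
\]
Expanding the square shows that $\sum_{z^2\ne\Delta}|Q_\Delta(z)|^2=p^2+O(p)$. This proves \eqref{eig} for $\rho=1$. It also does so for $\rho=\rm St$, whose character is $1$ for one value of $\Delta$ and $-1$ for the other.

Let $r(z)=(z+\sqrt\Delta)/(z-\sqrt\Delta)$, which lies in the norm one torus of $\Fp[x]/(x^2-\Delta)$. For the remaining $\rho$, the character is a sum of at most two terms $\pm\mu(r(z))$, with $\mu$ a nontrivial character of this torus. It remains to show that
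\begin{equation}\label{deligne}
\sum_{z^2\ne\Delta}\mu(r(z))|Q_\Delta(z)|^2\ll p^{\frac32}.
\end{equation}

On the curve $z^2\ne\Delta$, let $\mathcal G_\chi$ be the sheaf whose stalk at $z$ is the group $H^1_c$ attached to the sum $Q_\Delta(z)$. The other cohomology groups of this sum vanish, so $\mathcal G_\chi$ has trace function $-Q_\Delta$. Its weights are at most $1$ by \cite{Del}. Over $\overline{\mathbb F}_p$, substitute $x=(z-\sqrt\Delta)x'$, so that
\[
\frac{x}{(x-z)^2-\Delta}=\frac1{z-\sqrt\Delta}\cdot\frac1{(x'-1)(1-r/x')}.
\]
Hence $\mathcal G_\chi$ is geometrically the tensor product of the Kummer sheaf $\mathcal L_{\overline\chi}(z-\sqrt\Delta)$ with the pullback by $r$ of the multiplicative convolution of $\mathcal L_{\overline\chi}(1-x)$ with itself. This convolution is a hypergeometric sheaf with parameters $(1,1;\overline\chi,\overline\chi)$. By \cite[Theorem 8.4.2]{Katz}, it is lisse of rank $2$ away from $0,1,\infty$, it is tame, and its monodromy at $0$ is unipotent.

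It follows that $\mathcal G_\chi\otimes\mathcal G_{\overline\chi}$ is lisse and tame, with unipotent monodromy at $z=-\sqrt\Delta$. The rank one sheaf with trace function $\mu(r(z))$ is geometrically a nontrivial Kummer sheaf in $r$, so it is ramified at that point. The tensor product of the three sheaves therefore has $H_c^2=0$. It is tame of rank $4$ on a curve of Euler characteristic $-1$, so its $H^1_c$ has dimension $4$. This group has weights at most $3$ by \cite{Del}, and \eqref{deligne} follows.
\endproof

\subsection{Application of the Hecke operator at $q$}

We call a pair $\phi_1,\phi_2$ \emph{admissible for $d$} in the following two cases. Either $\phi_1$ and $\phi_2$ are the products of $E_\chi$ and $a_pE_0$ with indicator functions of bounded ranges of $H_d$, or $d=p$, $\phi_1=\Lambda E_\chi$ and $\phi_2=\Lambda a_pE_0$. Put
\[
X_d=\frac d{p^2},\qquad Y_d=\frac{q^\vartheta}{\sqrt{dq}},\qquad N_\ell(\phi)=\big\|\,|\phi|_d\cdot a_\ell|\phi|_d\,\big\|.
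\]

\begin{lemma}\label{key}
Let $\phi_1,\phi_2$ be admissible for $d$, and let $\Psi=P_d(a_q\phi_1\cdot\phi_2)$. For $(\ell,pq)=1$ we have
\[
\langle a_\ell\Psi,\Psi\rangle\ll X_d\,\ell^{-1+2\vartheta+\epsilon}\|\phi_1\|^2\|\phi_2\|^2+q^\epsilon Y_dN_\ell(\phi_1)N_\ell(\phi_2).
\]
\end{lemma}
\proof
We first describe $\phi_1$ and $\phi_2$ when $d=p$. Fix $g$, and let $h\in K_p$ have columns $w,u$ modulo $p$. Then $\phi_2(gh)$ depends only on the line $w$, and we call it $\beta(g)(w)$. The function $h\mapsto\phi_1(gh)$ is in the span of the left translates of $\varphi$, since this holds for each term of the series defining $E_\chi$. If $h'$ has bottom row $v$, then $\varphi(h'h)$ is a constant multiple of $D_v(u,w)$. By Lemma \ref{local}(b), we get
\begin{equation}\label{vectors}
\phi_1(gh)=\sum_v\alpha_v(g)D_v(u,w),\qquad \|\alpha(g)\|\ll|\phi_1|_p(g),\qquad \|\beta(g)\|\ll p^{\half}|\phi_2|_p(g).
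\end{equation}
Averaging over $J_p$, or over $n^-(\Z_p)$, fixes $u$ and averages over $w\ne u$. In particular, for both values of $d$, the function $\phi_1$ is fixed by $n^-(p\Z_p)$ and has average zero over $n^-(\Z_p)$.

Now put $\psi_{i,x}=xa_\ell\phi_i\cdot\overline{\phi_i}$. We have
\[
\langle a_\ell\Psi,\Psi\rangle=\E_g\,\Upsilon(ga_q,g),\qquad \Upsilon(g_1,g_2)=\int_{J_d}\psi_{1,x}(g_1)\psi_{2,x}(g_2)\,dx .
\]
The projections of the $\psi_{i,x}$ to the characters $\mu\circ\det$ contribute the main term
\[
\sum_\mu\mu(\det a_q)\int_{J_d}\prod_{i=1}^2\big\langle xM_\ell\phi_i,(\mu\circ\det)\phi_i\big\rangle\,dx .
\]
At most two characters $\mu$ occur, because they must be unramified at all primes other than $p$.

Let $\Pi$ be the projector onto the $J_d$-types of dimension at least $m=(1-\frac1p)p^2/d\ge2$. The lower unipotent subgroup of $J_d$, taken modulo $n^-(p\Z_p)$, is cyclic of order $p^2/d$. We have just seen that it acts on $\phi_1$ through its $m$ primitive characters. The diagonal subgroup permutes these transitively, so $\Pi\phi_1=\phi_1$.

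By Schur orthogonality, we may therefore replace $M_\ell\phi_i$ by $M_\ell\Pi\phi_i$ for both $i$, and the integral is at most $m^{-1}\prod_i\|M_\ell\Pi\phi_i\|\|\phi_i\|$. Since $\Pi\phi_i$ is orthogonal to characters, Lemma \ref{mixing} gives the first term of the claimed bound.

Let $\mathcal D(\Upsilon)$ be the difference between $\E_g\Upsilon(ga_q,g)$ and the main term. This is a linear functional of $\Upsilon$, and by Lemma \ref{mixing} it satisfies $\mathcal D(\psi\otimes\psi')\ll q^{-1/2+\vartheta+\epsilon}\|\psi\|\|\psi'\|$. If $d=1$, then $\int_{J_1}\|\psi_{i,x}\|^2dx=N_\ell(\phi_i)^2$, and we finish by Cauchy--Schwarz.

Let $d=p$. The functional $\mathcal D$ is invariant under simultaneous translation of $g_1$ and $g_2$ by $K_p$. By \eqref{vectors}, the average of $\Upsilon$ under these translations is
\[
\frac1{p^2(p+1)}\sum_{v,v'}\alpha_v(g_1a_\ell)\overline{\alpha_{v'}(g_1)}\,\big\langle D_v\beta(g_2a_\ell),D_{v'}\beta(g_2)\big\rangle .
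\]
Apply the bound for $\mathcal D$ to each term, and then Cauchy--Schwarz in $(v,v')$. By Lemma \ref{local}(c) and \eqref{vectors}, we get
\[
\mathcal D(\Upsilon)\ll q^{-\half+\vartheta+\epsilon}p^{-3}\cdot N_\ell(\phi_1)\cdot p^{\frac52}N_\ell(\phi_2),
\]
as required.
\endproof

\section{Amplification}

In this section we prove \eqref{b1} and \eqref{b3}. Fix $d\in\{1,p\}$. Let $Z\ll C$ be larger than a suitable absolute constant, and put $Z_i=2^iZ$. Let $\sigma_0$ be the indicator function of $H_d\le Z$, and for $i\ge1$ let $\sigma_i$ be that of $Z_{i-1}<H_d\le Z_i$. Since $a_p^{-1}F$ is $U_1$-invariant, we have
\[
\E[a_p^{-1}F\cdot\Phi]=\sum_{i,j\ge0}\E[a_p^{-1}F\cdot\Psi_{ij}],\qquad \Psi_{ij}=P_d\big(a_q(\sigma_iE_\chi)\cdot\sigma_j\cdot a_pE_0\big).
\]
Let $\phi$ be $\sigma_iE_\chi$ or $\sigma_i\cdot a_pE_0$. Lemma \ref{parseval}(b) gives $|\phi|_d^2\ll(CZ_i)^\epsilon\sigma_iH_d$. The function $\sigma_iH_d$ has $L^1$-norm $O(\log Z_i)$ and $L^2$-norm $O(Z_i^{1/2})$. So by Lemma \ref{mixing},
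\[
\|\phi\|^2\ll(CZ_i)^\epsilon,\qquad N_\ell(\phi)^2\ll(C\ell Z_i)^\epsilon(1+Z_i\ell^{-\half+\vartheta}).
\]

Suppose that $(i,j)\ne(0,0)$, and let $Z'=\max(Z_i,Z_j)$. Lemma \ref{key} gives $\|\Psi_{ij}\|^2\ll(CZ')^\epsilon(X_d+Z'Y_d)$. On the support of $\Psi_{ij}$, a translate of $H$ exceeds $Z'/2$. By unfolding and Lemma \ref{parseval}(a), the integral of $|a_p^{-1}F|^2$ over this set is $\ll C^\epsilon Z'^{-1}(1+Z'/C^2)^{-A}$. Hence
\begin{equation}\label{tail}
\Big|\sum_{(i,j)\ne(0,0)}\E[a_p^{-1}F\cdot\Psi_{ij}]\Big|^2\ll C^\epsilon(X_dZ^{-1}+Y_d).
\end{equation}

Now let $\Psi=\Psi_{00}$. For $n\ll Z^4$ coprime to $pq$, Lemma \ref{key} and \eqref{hecke} give
\begin{equation}\label{twisted}
\begin{split}
\langle T_n\Psi,\Psi\rangle&\ll C^\epsilon\big(X_dn^{-\half+2\vartheta}+Y_d(n^{\half}+Zn^\vartheta)\big)\\
&\ll C^\epsilon(X_dn^{-\frac14}+Y_dZ^2),
\end{split}
\end{equation}
since $\vartheta\le\frac18$.

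We build an amplifier from the relation $\lambda_f(v)^2-\lambda_f(v^2)=1$ for primes $v\ne q$. Arrange the primes in $[Z,2Z]$ other than $p$ and $q$ in disjoint pairs. If $|\lambda_f(v)|\ge\half$ for both primes of a pair, take their product. Otherwise take the square of one for which this fails. We obtain $R\gg Z/\log Z$ pairwise coprime integers $r\asymp Z^2$ with $|\lambda_f(r)|\ge\frac14$. Therefore
\[
\frac R4\,|\E[a_p^{-1}F\cdot\Psi]|\le\|F\|\,\Big\|\sum_r{\rm sgn}(\lambda_f(r))T_r\Psi\Big\| .
\]
We have $T_r^2=\sum_{e|r}T_{e^2}$, and $T_rT_{r'}=T_{rr'}$ for $r\ne r'$. Squaring and using \eqref{twisted}, we get
\[
|\E[a_p^{-1}F\cdot\Psi]|^2\ll C^\epsilon(X_dZ^{-1}+Y_dZ^2).
\]
Combine this with \eqref{tail} and \eqref{p1}, and choose $Z\asymp1+(X_d/Y_d)^{1/3}$. The result is
\begin{align*}
|L(\thalf,f\times\chi)|^4&\ll C^{1+\epsilon}\big(Y_d+X_d^{\frac23}Y_d^{\frac13}\big)\\
&=C^\epsilon\big(p^2d^{-\half}q^{\half+\vartheta}+p^{\frac23}d^{\half}q^{\frac56+\frac\vartheta3}\big).
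\end{align*}
This is \eqref{b1} for $d=p$ and \eqref{b3} for $d=1$.

\section{The fifth moment of level $p^4$}

This section does not involve $q$ or $\chi$. Its goal is the following estimate.

\begin{theorem}\label{5th}
We have $\sum_{\xi\in\cM}e^{-5|t_\xi|}L(\thalf,\xi)^5\ll p^{4+2\vartheta+\epsilon}$.
\end{theorem}

\subsection{Reciprocity}

For $x=a_\ell x_\infty$ with $x_\infty\in G(\R)$, put
\[
\cB_x=E_0\cdot xE_0,\qquad b_x=c_0\cdot xc_0,\qquad \cE_x=\cB_x-\Sigma(\sigma b_x).
\]
The functions $\cB_x$ and $\cE_x$ have the same integrals against cusp forms. They are invariant under $a(\widehat\Z^\times)$, so $\cE_x$ is orthogonal to all nontrivial characters $\mu\circ\det$. For $x=a_p^j$ we write $\cB_j$, $b_j$ and $\cE_j$.

Let $x'=a_{\ell'}x'_\infty$, where $(\ell,\ell')=1$ and at least one of $x_\infty,x_\infty'$ is trivial. Following Zagier \cite{Zag}, define the regularized integral
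\[
\cR(x,x')=\E\big[\cB_x\cdot x'\cB_x-\Sigma(\sigma b_x\cdot x'b_x)\big]-\int(1-\sigma)b_x\cdot x'b_x .
\]
Both integrals converge absolutely. Since $x$ and $x'$ commute, we have $\cR(x,x')=\cR(x',x)$.

\begin{lemma}\label{recip}
We have $\|\cE_x\|\ll\|x\|^\epsilon$ and $\E\,\cE_x\ll\ell^{-1/2+\epsilon}$. Write $\ell=\ell_0\ell_1^2$ with $\ell_0$ squarefree. Then
\[
\cR(x,x')=\langle x'\cE_x,\cE_x\rangle+O\Big(\|x_\infty\|^3(\ell\|x'\|)^\epsilon\big((\ell_0\ell_1)^{-1}+\ell'^{-\half}\big)\Big).
\]
\end{lemma}
\proof
We drop the subscript $x$. At points with $y=H$, we have
\[
\cE=E_0^*\cdot xc_0+E_0\cdot xE_0^*+(1-\sigma)b.
\]
For $y\ge\half$ we have $E_0\ll y^{1/2+\epsilon}$ and $E_0^*\ll y^{-A}$. We integrate the square of each term over $y\ge\half$, using \eqref{xi} for the first and third and Lemma \ref{parseval}(a) for the second. This gives $\|\cE\|\ll\|x\|^\epsilon$. The $K$-averages of $xE_0$ and $xc_0$ are $\Xi(x)E_0$ and $\Xi(x)c_0$. So $\E\,\cE$ is an absolute constant times $\Xi(x)$.

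For the last claim, let $\sigma'=\max(\sigma,x'\sigma)$. By unfolding, the value of $\cR$ does not change if $\sigma$ is replaced by $\sigma'$. Expanding $\cE\cdot x'\cE$ and unfolding, we find that
\[
\cR(x,x')=\langle x'\cE,\cE\rangle+I(x')+I(x'^{-1})-I_1-I_2,
\]
where
\begin{gather*}
I(x')=\int\sigma b\cdot x'(\cB-b),\qquad I_1=\int\sigma b\cdot x'\big(\Sigma(\sigma b)-\sigma b\big),\\
I_2=\int(1-\sigma')b\cdot x'b .
\end{gather*}
From the formula for $y(ha_\ell)$, we get the majorant
\begin{equation}\label{major}
|\sigma b|\ll\|x_\infty\|\ell^{-\half+\epsilon}\sum_{e|\ell}(a_ey)^{1+\epsilon}.
\end{equation}
By \eqref{xi}, its average over $K$ is $\ll\|x_\infty\|\ell^{-1/2+\epsilon}y^{1+\epsilon}$.

The horocycle mean of $\cB-b$ at $g=a(y)h$ is $\sum_nW(a(n)g)\overline{W(a(n)gx)}$. Write $y(ha_\ell)=r/r'$ in lowest terms. Then $rr'\ell$ is a square, so $rr'\ge\ell_0$. The $n$-th term vanishes unless $n$ and $nr'/r$ are integers. Writing $n=\pm rm$ and bounding the second archimedean factor by $O(1)$, we see that the mean is
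\[
\ll(rr')^{-\half+\epsilon}\sum_{m\ge1}m^{-1+\epsilon}(1+my)^{-A}\ll\ell_0^{-\half+\epsilon}(1+y^{-1})^\epsilon(1+y)^{-A}.
\]
With \eqref{major}, this gives $I(x'^{\pm1})\ll\|x_\infty\|(\ell\|x'\|)^\epsilon(\ell\ell_0)^{-1/2}$.

The integrand of $I_1$ is supported on $1<y\le\|x'\|$, because $y(g)y(\gamma g)\le1$ for $\gamma\notin B(\Q)$. The horocycle mean of $\Sigma(y^{1+\epsilon})-y^{1+\epsilon}$ is a constant multiple of $y^{-\epsilon}$. Using \eqref{major} in both factors, we get $I_1\ll\|x_\infty\|^2(\ell\|x'\|)^\epsilon\ell^{-1}$.

Finally, $x$ and $x'$ are supported at disjoint sets of places. So $y(hxx')=y(hx)y(hx')$, and the two factors depend on different components of $h$. The $y$-integral in $I_2$ runs up to $\min(1,y(hx')^{-1})$. Hence
\[
I_2\ll(\|x\|\|x'\|)^\epsilon\int_Ky(hx)\,dh\int_K\min(1,y(hx'))\,dh\le(\|x\|\|x'\|)^\epsilon\,\Xi(x').
\]
This completes the proof.
\endproof

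\subsection{The dual side}

Applying Lemma \ref{mixing} directly to $a_p^4$ would cost $p^{4\vartheta}$. We halve this loss on average over $\ell$.

\begin{lemma}\label{average}
For $X\ge p^2$ and $x_\infty\in G(\R)$, we have
\[
\sum_{\ell\le X,\ p\nmid\ell}|\cR(a_\ell x_\infty,a_p^4)|\ll\|x_\infty\|^3p^{-2+2\vartheta}X^{1+\epsilon}.
\]
\end{lemma}
\proof
Let $x=a_\ell x_\infty$. The operators $M_{p^2}$ and $M_{p^4}$ are polynomials in $T_p$. On the orthogonal complement of the characters, the spectrum of $T_p$ lies in $|\lambda|\le2p^\vartheta$. At such a point $\lambda$, we have by \eqref{hecke} that
\[
M_{p^2}=\frac{\lambda^2-1-p^{-1}}{p+1},\qquad M_{p^4}\ll\frac{1+\lambda^4}{p^2}\ll p^{-2+2\vartheta}\big(3+(p+1)M_{p^2}\big).
\]
Integrating against the spectral measure of $\cE_x$ gives
\begin{equation}\label{halve}
|\langle a_p^4\cE_x,\cE_x\rangle|\ll|\E\,\cE_x|^2+p^{-2+2\vartheta}\big(\|\cE_x\|^2+p\,|\langle a_p^2\cE_x,\cE_x\rangle|\big).
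\end{equation}
Applying Lemma \ref{recip} to both sides of $\cR(x,a_p^2)=\cR(a_p^2,x)$, we get
\[
\langle a_p^2\cE_x,\cE_x\rangle=\langle x\cE_2,\cE_2\rangle+O\big(\|x_\infty\|^3X^\epsilon(p^{-1}+\ell^{-\half})\big).
\]
Now expand $\cE_2$, which does not depend on $\ell$, in the spectrum of level $p^2$. We claim that
\[
\sum_{\ell\le X,\ p\nmid\ell}|\langle x\cE_2,\cE_2\rangle|\ll X^{1+\epsilon}p^{-2}+X^{\half+\epsilon}.
\]
The first term accounts for the constant function, and the continuous spectrum is covered by Lemma \ref{mixing}. For the cusp forms we use \eqref{rs}, bounding the archimedean spherical function by $1$. The factor $(p+|t|)^\epsilon$ in \eqref{rs} is harmless. Indeed, the cube of the Laplacian annihilates $b_2$, so it maps $\cB_2$ to a rapidly decreasing function of norm $p^{O(1)}$. Thus forms with $|t|$ larger than a fixed power of $p$ are negligible.

We insert these estimates in \eqref{halve} and apply Lemma \ref{recip} to $\cR(x,a_p^4)$. Since $\sum_{\ell\le X}(\ell_0\ell_1)^{-1}\ll X^\epsilon$, the sum in the lemma is
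\[
\ll\|x_\infty\|^3X^\epsilon\big(1+Xp^{-2}+p^{-2+2\vartheta}(X+pX^{\half})\big).
\]
This is the required bound, as $X\ge p^2$.
\endproof

\subsection{Proof of Theorem \ref{5th}}

For a $PO(2)$-bi-invariant function $\nu$ on $G(\R)$, put $R(\nu)\phi=\int\nu(x_\infty)\,x_\infty\phi\,dx_\infty$. On weight $0$ forms of spectral parameter $t$, this operator acts by the Selberg transform of $\nu$. Let $\nu_0$ have transform
\[
m_0(t)=(\tfrac14+t^2)^3\Big(\frac{t-\sin t}{t^3}\Big)^5 .
\]
By the Paley--Wiener theorem, $\nu_0$ is continuous and compactly supported. Also $m_0(t_\xi)\asymp(1+|t_\xi|)^{-4}$. The triple zeros at $\pm i/2$ show that $R(\nu_0)$ annihilates $y$, $y\log y$ and $y\log^2y$, and hence annihilates $b_j$. So $\cF_j=R(\nu_0)\cB_j$ is rapidly decreasing.

For the same reason, the terms subtracted in the definition of $\cR(a_p^j,a_\ell x_\infty)$ vanish on integration against $\nu_0*\nu*\nu_0$. Therefore, for $p\nmid\ell$,
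\begin{equation}\label{FR}
\langle a_\ell R(\nu)\cF_j,\cF_j\rangle=\int_{G(\R)}(\nu_0*\nu*\nu_0)(x_\infty)\,\cR(a_\ell x_\infty,a_p^j)\,dx_\infty .
\end{equation}
This holds for compactly supported $\nu$, and by Lemma \ref{recip} it extends to $\nu(x_\infty)\ll\|x_\infty\|^{-10}$. Taking $\ell=1$ and omitting $\nu$, we get $\|\cF_j\|\ll p^\epsilon$ for $j\le4$.

The fifth $L$-value will be inserted by means of the multipliers
\[
m_\ell(t)=\frac1{2\pi i}\int_{(\epsilon)}V(s,t)\gamma(\thalf+s,t)\Big(\frac{p^2}\ell\Big)^s\frac{ds}s\qquad(\ell\ge1),
\]
where
\[
V(s,t)=e^{s^2}(\tfrac14+t^2)\prod_{j=0}^{10}\prod_{\pm,\pm}(\thalf+2j\pm s\pm it).
\]
The zeros of $V$ cancel the poles of the gamma factor for $\Re s\ge0$ and $|\Im t|\le20$. In this strip $m_\ell$ is even and holomorphic, and $m_\ell(t)\ll p^\epsilon(1+\ell/p^2)^{-10}e^{-|t|}$. So $m_\ell$ is the transform of a function $\nu_\ell$ with
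\[
\nu_\ell(x_\infty)\ll p^\epsilon(1+\ell/p^2)^{-10}\|x_\infty\|^{-10}.
\]
Define $\mathcal T=\sum_{p\nmid\ell}\ell^{-1/2}T_\ell R(\nu_\ell)$. By \eqref{hecke}, the coefficient of $M_\ell$ in $(\ell m^2)^{-1/2}T_{\ell m^2}$ is $O(\ell^\epsilon m^{-2})$. Thus \eqref{FR} and Lemma \ref{average} give
\begin{equation}\label{upper}
\langle\mathcal T\cF_4,\cF_4\rangle\ll p^{2\vartheta+\epsilon}.
\end{equation}

We now expand the left hand side in the even spectrum of level $p^4$, beginning with the old part. Let $P$ and $P'$ be the averages over $K_0(p^3)$ and $a_pK_0(p^3)a_p^{-1}$. A comparison of indices shows that the product of these two groups is the group $a_pK_0(p^2)a_p^{-1}$. So $P$ and $P'$ commute, and the projector onto the old space is $P+P'-PP'$. The relation $T_pE_0=2E_0$ gives
\begin{equation}\label{old}
P\cB_4=2p^{-\half}\cB_3-p^{-1}\cB_2,\qquad P'\cB_4=2p^{-\half}a_p\cB_3-p^{-1}a_p^2\cB_2 .
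\end{equation}
The same relations hold for the $\cF_j$, so the old part of $\cF_4$ has norm $O(p^{-1/2+\epsilon})$. The operator $\mathcal T$ annihilates constants, and by \eqref{rs} it has norm $O(p^{1+\epsilon})$ at level $p^4$. So the old part contributes $O(p^\epsilon)$ to \eqref{upper}.

The new part consists of the $\xi\in\cM$ and of the Eisenstein series with $L$-functions $L(s+it,\psi)L(s-it,\overline\psi)$, where $\psi$ is even and primitive modulo $p^2$. By \eqref{p2}, only those $\xi$ with $L(\half,\xi)\ne0$ occur. So every $L$-function which occurs is entire and has conductor $p^4$, gamma factor $\gamma(s,t)$, root number $1$, and nonnegative central value. Since $V$ is even in $s$, the functional equation shows that the corresponding eigenvalue of $\mathcal T$ is
\[
\thalf V(0,t)\gamma(\thalf,t)L(\thalf)\ge0 .
\]
We drop the Eisenstein series. By \eqref{p2} and \eqref{upper},
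\[
\sum_{\xi\in\cM}\frac{m_0(t_\xi)^2\gamma(\half,t_\xi)^5}{p^4\|\xi\|^2}L(\thalf,\xi)^5\ll p^{2\vartheta+\epsilon}.
\]
The theorem follows from \eqref{norm}, since $\frac{3\pi}2<5$. \qed

\section{The fourth moment}

By \eqref{p1}, the bound $\|F\|\ll C^\epsilon$, and Bessel's inequality, we have
\begin{equation}\label{bessel}
\sum_{f\in B_k^*(q)}|L(\thalf,f\times\chi)|^4\ll C^{1+\epsilon}\|P_1\Phi\|^2 .
\end{equation}
We estimate the right hand side by passing through level $qp$.

\subsection{The projection to level $qp$}

\begin{lemma}\label{levelqp}
We have $\|P_p\Phi\|^2\ll C^\epsilon(p^{-1}+p^{-\half}q^{-\half+\vartheta})$.
\end{lemma}
\proof
Write $P_p\Phi=\Psi_1+\Psi_2+\Psi_3$, where
\begin{gather*}
\Psi_1=P_p(a_q\Lambda E_\chi\cdot\Lambda a_pE_0),\qquad \Psi_2=P_p\big(a_q\Lambda E_\chi\cdot\Sigma(\sigma\cdot a_pc_0)\big),\\
\Psi_3=P_p\big(a_q\Sigma(\sigma c_\chi)\cdot a_pE_0\big).
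\end{gather*}
The function $\Psi_1$ satisfies the bound by Lemma \ref{key} and \eqref{trunc}.

For the other two we use the notation of \eqref{vectors}, in which $P_p$ of a product is the vector $p^{-1}D\beta$, with $D=\sum_v\alpha_vD_v$. Write $g=n(x)a(t)h$ and $y=|t|$, and let $v$ be the bottom row of $h_p$. The vector $\beta$ attached to $a_pc_0$ at $g$ is constant off $\ker v$, and for $y>1$ its entries are $O((py)^{1/2+\epsilon})$.

So in $\Psi_2$ only one column of $D$ matters. By Lemma \ref{local}(a) and (b),
\[
|\Psi_2|_p^2\ll p^{-1+\epsilon}H^{1+\epsilon}\cdot a_q|\Lambda E_\chi|_p^2 .
\]
Since $a_qH\ge H/q$, the bound \eqref{trunc} gives $\|\Psi_2\|^2\ll C^\epsilon p^{-1}$.

By \eqref{const}, the matrix attached to $a_qc_\chi$ at $g$ is a combination of $D_v$ and $\overline{D_v}$. By Lemma \ref{local}(a), it annihilates the vector attached to $a_pc_0$. Unfolding, and using the operator norm bound in the same lemma, we get
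\[
\|\Psi_3\|^2\ll p^{-1+\epsilon}\int a_q(\sigma y^{1+\epsilon})\cdot|a_pE_0^*|^2\ll C^\epsilon p^{-1},
\]
by Lemma \ref{parseval}(a).
\endproof

\subsection{The dual moment}

The function $\Phi$ is invariant under $S=a_p^{-1}K_0(p^2)a_p$. The group $J_p=a_p^{-1}K_0(p)a_p$ has index $p+1$ in $U_1$. Its complement is the double coset $SxS$, where $x=a_p^{-1}w_pa_p=a_p^{-2}w_p$. Therefore
\begin{equation}\label{split}
\|P_1\Phi\|^2=\frac1{p+1}\|P_p\Phi\|^2+\frac p{p+1}\E[x\Phi\cdot\overline\Phi],
\end{equation}
provided that the last integral converges absolutely. Translating by $a_p^3$, we see that it equals $\chi(-1)\E[a_q\cA\cdot\cB_4]$.

By \eqref{const}, $c_\chi(g)$ vanishes unless the two entries in the bottom row of $g_p$ have the same absolute value. So $c_\chi$ and $xc_\chi=\chi(-1)a_p^{-2}c_\chi$ have disjoint supports, and
\[
\chi(-1)a_p^{-3}\cA=xE_\chi\cdot\overline{E_\chi}=xE_\chi^*\cdot\overline{E_\chi}+xc_\chi\cdot\overline{E_\chi^*}.
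\]
Since $SxS$ has measure $\frac p{p+1}$ in $U_1$, any two $S$-invariant functions satisfy $|x\phi\cdot\phi'|_1\le2|\phi|_1|\phi'|_1$. By Lemma \ref{parseval}(b), we get $|\cA|_1'\ll C^\epsilon H_1^{1/2+\epsilon}(1+H_1/C^2)^{-A}$ for $|\cA|_1':=|a_p^{-3}\cA|_1$. Thus $\cA$ is rapidly decreasing, which justifies \eqref{split}, and $\|\cA\|\ll C^\epsilon$.

\begin{lemma}\label{dual}
We have $\E[a_q\cA\cdot\cB_4]\ll C^\epsilon(p^{-2}+q^{-\half}\Theta)$.
\end{lemma}
\proof
Write $\cB_4=\cE_4+\Sigma(\sigma b_4)$. The second part contributes $\int\sigma b_4\cdot a_q\cA$. The horocycle mean of $\cA$ is that of $a_pE_\chi^*\cdot a_p^3\overline{E_\chi^*}$, and $b_4$ is left invariant under $a(\widehat\Z^\times)$. So by Cauchy--Schwarz and Lemma \ref{parseval}(a), this contribution is $\ll C^\epsilon\,\Xi(a_p^4)\ll C^\epsilon p^{-2}$.

We expand $\cE_4$ spectrally. By Lemma \ref{recip}, the constant function contributes $O(C^\epsilon p^{-2})$. By Lemma \ref{mixing}, the rest contributes $O(C^\epsilon q^{-1/2+\vartheta})$. It remains to replace $q^\vartheta$ by $\Theta_j$ for $j\in\{2,3\}$.

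The continuous spectrum contributes $O(C^\epsilon q^{-1/2})$. The cuspidal parts of the $\cE_i$ satisfy \eqref{old}, so the old cusp forms contribute $O(C^\epsilon q^{-1/2+\vartheta}p^{-1/2})$. This is acceptable, because
\[
q^{\frac{3j\vartheta}{10}}\le p^{\frac{12\vartheta}5}(1+q^{j/2}p^{-4})^{\frac{3\vartheta}5}
\]
implies $q^\vartheta p^{-1/2}\le\Theta_j$.

By \eqref{p2}, \eqref{p3} and \eqref{norm}, the newforms contribute
\[
\ll C^\epsilon q^{-\half}p^{-4}\sum_{\xi\in\cM}e^{-3.1|t_\xi|}|\lambda_\xi(q)|\,L(\thalf,\xi)^3|L(\thalf,\xi\times\chi^2)| .
\]
By H\"older's inequality, the sum is at most
\begin{multline*}
\Big(\sum_\xi e^{-5|t_\xi|}L(\thalf,\xi)^5\Big)^{\frac35}
\Big(\sum_\xi e^{-|t_\xi|/4}|L(\thalf,\xi\times\chi^2)|^4\Big)^{\frac14}\\
\times\Big(\sum_\xi e^{-|t_\xi|/4}|\lambda_\xi(q)|^{\frac{20}3}\Big)^{\frac3{20}}.
\end{multline*}
We use Theorem \ref{5th} for the first factor and \eqref{ls} for the second. For the third, we use
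\[
|\lambda_\xi(q)|^{\frac{20}3}\ll q^{(\frac{20}3-2j)\vartheta}\big(1+|\lambda_\xi(q^j)|^2\big)
\]
and \eqref{density}. The product is
\[
\ll C^\epsilon p^{\frac35(4+2\vartheta)}\cdot p\cdot q^{(1-\frac{3j}{10})\vartheta}(p^4+q^{j/2})^{\frac3{20}}=C^\epsilon p^4\Theta_j,
\]
which completes the proof.
\endproof

\subsection{Proofs of the main results}

By \eqref{bessel}, \eqref{split}, and Lemmas \ref{levelqp} and \ref{dual}, the fourth moment is
\[
\ll C^\epsilon\big(q+p^{\half}q^{\half+\vartheta}+p^2q^{\half}\Theta\big).
\]
We saw above that $q^\vartheta\le p^{1/2}\Theta$, so the middle term may be dropped. This proves the estimate of Theorem \ref{4th}, and with it \eqref{b2}.

Setting $\vartheta=\frac7{64}$, we find that
\begin{align*}
p^2q^{\half}\Theta_2&\ll p^{\frac{49}{32}}q^{\frac{111}{160}}\qquad\text{for }q\ge p^4,\\
p^2q^{\half}\Theta_3&\ll p^{\frac{49}{32}}q^{\frac{471}{640}}\qquad\text{for }q\ge p^{\frac83}.
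\end{align*}
The first bound is at most $q$ when $q\ge p^5$, which completes the proof of Theorem \ref{4th}. The second is at most $C^{3/4}$ when $q\ge p^{20/9}$. Since $q\le C^{3/4}$ for $q\le p^6$, the bound \eqref{b2} gives \eqref{burgess} for $p^{8/3}\le q\le p^6$.

Comparing exponents in the same way, \eqref{b1} gives \eqref{burgess} for $q\le p^{4/(1+4\vartheta)}=p^{64/23}$, and \eqref{b3} gives it for
\[
p^{\frac{32}9}=p^{\frac2{1-4\vartheta}}\le q\le p^{\frac{10}{1+4\vartheta}}=p^{\frac{160}{23}}.
\]
Since $\frac83<\frac{64}{23}$ and $\frac{32}9<6$, the three ranges overlap. This proves Theorem \ref{main}.

\end{document}
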